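# An entanglement of formation for multi-party systems and the GHZ cost of stabilizer states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define an entanglement of formation for pure and mixed states of any number of parties. It equals the usual one for two parties, it does not increase under LOCC channels, and its regularization is exactly the asymptotic cost of the state in GHZ states. For every qubit stabilizer state, pure or mixed and however its qubits are distributed, we obtain this cost in closed form: it is half the non-commutative rank of the local commutation matrices. We also prove a trade-off between GHZ cost and GHZ distillation for all pure states, which fixes the distillation rates of ring states and of cluster states of even size. For the three-qubit W state we raise the known distillation rate from 0.643 to 0.688 and show that the cost is below 1.378.

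PACS: 03.65.Ud, 03.67.-a

For two parties, the entanglement of formation $E_F$ [1] does not increase under local operations and classical communication (LOCC), and it has a closed expression for two qubits [2]. Its regularization is the number of Bell pairs per copy needed to prepare the state [3]. For $n$ parties the natural unit is the GHZ state $|G\rangle=(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. The *GHZ cost* $E_C(\rho)$ is the infimum of the rates $R$ for which LOCC turns $G^{\otimes\lceil kR\rceil}$ into $\rho^{\otimes k}$, with trace-distance error vanishing as $k\to\infty$. The *GHZ distillation rate* $E_D(\rho)$ is the supremum of the rates for the reverse conversion. Our aim is a generalization of $E_F$ that keeps its relation to the cost and can be evaluated. Throughout, dimensions and protocols are finite, logarithms are binary, $H$ is the Shannon entropy and $h$ is the binary entropy. The von Neumann entropy of a set $T$ of parties is $S_T$.

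Wang [4] proposed, for pure states of three parties,

$$E_{GF}=\tfrac13(S_A+S_B+S_C)+\tfrac16\left[E_F(\rho_{AB})+E_F(\rho_{AC})+E_F(\rho_{BC})\right],\tag{1}$$

with extensions to mixed states and more parties. For three qubits it was asserted to be an LOCC monotone and conjectured to be at most $E_{GF}(G)=1$. Both statements fail. Write $G=(|\Phi^+\rangle|+\rangle+|\Phi^-\rangle|-\rangle)/\sqrt2$, and let $C$ measure with the operators $\mathrm{diag}(\frac45,\frac35)$ and $\mathrm{diag}(\frac35,\frac45)$ in the basis $|\pm\rangle$. After the second outcome $A$ and $C$ apply $\sigma_z$. The result is always $\frac45|\Phi^+\rangle|+\rangle+\frac35|\Phi^-\rangle|-\rangle$. Here $\rho_{AB}$ has concurrence $7/25$ and the other two pairs are separable, so

$$E_{GF}=\tfrac23+\tfrac13h(\tfrac9{25})+\tfrac16h(\tfrac1{50})>1.004 .$$

The closed expression in [4] also rests on a guessed decomposition, which assigns $E_F=1$ to the separable marginals of $G$ written in the Hadamard basis.

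Later generalizations built from marginal entropies [5] are monotones, but they cannot give the cost. A triangle of Bell pairs and two GHZ states have the same entropies [6], while their costs are 3 and 2. Yang and Jeong [7] placed the cost of a pure state between the regularized relative entropies of entanglement and of discord. Vrana [8] characterized pure-state conversion rates implicitly, through the set of all additive, asymptotically continuous monotones. Related measures are known for graph states whose cut bound meets a measurement bound [9], and the geometric measure is known for CSS states with one qubit per party [10]. Very recently $E_D$ was determined for networks of independent Bell or GHZ sources [11–13]. The classical broadcast needed to prepare a state from GHZ states is studied in [14], whereas here communication is free. We know of no earlier multi-party version of the theorem of [3], and of no formula for the cost of a general stabilizer state.

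Our idea is to count the information needed to undo local measurements. Let party $X$ measure a pure state $\psi$ with operators $M_i$, where $\sum_iM_i^\dagger M_i=1$, and obtain $\psi_i$ with probability $p_i$. The $M_i$ may change the local space, so local isometries are included. For a set $T$ not containing $X$, the difference $\chi_T=S_T(\psi)-\sum_ip_iS_T(\psi_i)$ is a Holevo quantity. When $T$ consists of all the other parties we call it $\chi$. Thus

$$\chi=S_X(\psi)-\sum_ip_iS_X(\psi_i),\qquad 0\le\chi_T\le\chi\le H(p).\tag{2}$$

Every decomposition of the other parties' state, with any purifications $\psi_i$ of its terms, arises from such a measurement [15].

**Definition 1:** An *ensemble* is a finitely supported probability distribution on pure $n$-party states. A *forward step* replaces a weight $t$ of a member $\psi$ by the weights $tp_i$ of the outcomes $\psi_i$ of a local measurement, and costs nothing. A *backward step* is the reverse replacement, and costs $t\chi$. Let $c(\mu\to\nu)$ be the infimum of the total cost of finite sequences of steps from $\mu$ to $\nu$. The entanglement of formation of an ensemble, and in particular of a single pure state, is

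$$E(\mu)=c(|0\cdots0\rangle\to\mu).$$

**Definition 2:** For a mixed state, $E(\rho)$ is the infimum of $E(\mu)$ over the ensembles $\mu$ with average $\rho$.

These definitions involve only entropies and a single copy, and they allow no error. Two bounds follow at once. By (2) and $S_T=S_{T^c}$, the mean of $S_T$ does not grow in a forward step, and it grows by at most the cost in a backward step. Hence

$$E(\mu)\ge\sum_\psi\mu(\psi)S_T(\psi)\quad\text{for every }T.\tag{3}$$

Next let all parties, or all but one, measure $\psi$ in turn in fixed local bases, with joint outcome distribution $P$. Only product states remain, and these are free. Reversing the steps and using (2) and the chain rule gives

$$E(\psi)\le H(P).\tag{4}$$

The relation to the cost rests on two lemmas. The first adapts the continuity arguments of [16].

**Lemma 1:** On an $n$-party space of total dimension $D$:

(a) pure states at trace distance $e=\frac12\|\phi-\psi\|_1$ satisfy $c(\phi\to\psi)\le1+2e\log D$;

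(b) any two states satisfy $|E(\rho)-E(\sigma)|\le1+5\varepsilon\log D$, where $\varepsilon^2=1-\|\sqrt\rho\sqrt\sigma\|_1^2$.

**Proof:** (a) Let $\phi',\psi'$ be the reduced states of parties $2,\dots,n$. Write $\phi'-\psi'=e'(\Delta_+-\Delta_-)$ with states $\Delta_\pm$ and $e'\le e$. For $\delta=e'/(1+e')$,

$$\omega:=(1-\delta)\phi'+\delta\Delta_-=(1-\delta)\psi'+\delta\Delta_+ .$$

Purify $\omega$ and $\Delta_\pm$ on party 1, to $\Theta$ and $\eta_\pm$. Starting from $\phi$, turn a weight $\delta$ into a product state and then into $\eta_-$. By (4), with party 1 unmeasured, this costs at most $\delta\log D$. A backward step of cost at most $h(\delta)\le1$ gives $\Theta$. A forward step gives $\psi$ and $\eta_+$ with weights $1-\delta$ and $\delta$. Replacing $\eta_+$ by $\psi$ costs at most $\delta\log D$.

(b) Let $\{q_j,\phi_j\}$ be an ensemble for $\rho$, padded with zero weights if necessary. By Uhlmann's theorem, $\sum_j\sqrt{q_j}|\phi_j\rangle|j\rangle$ is at trace distance $\varepsilon$ from a purification $\sum_j\sqrt{p_j}|\psi_j\rangle|j\rangle$ of $\sigma$. Measuring $j$ gives $\frac12\sum_j\|q_j\phi_j-p_j\psi_j\|_1\le\varepsilon$. With $w_j=\min(p_j,q_j)$ and $e_j=\frac12\|\phi_j-\psi_j\|_1$, it follows that $1-\sum_jw_j\le\varepsilon$ and $\sum_jw_je_j\le2\varepsilon$. Move the weight $w_j$ from $\phi_j$ to $\psi_j$ by (a), and form the remaining weight afresh by (4). The total cost is at most $1+5\varepsilon\log D$. Exchanging $\rho$ and $\sigma$ completes the proof. ∎

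For an ensemble put $\mu^k=\bigotimes_\psi\psi^{\otimes\lfloor k\mu(\psi)\rfloor}$. We write $\mu+aG\Rightarrow\nu+bG$ if, for every $\delta>0$, LOCC turns $\mu^k\otimes G^{\otimes\lceil k(a+\delta)\rceil}$ into $\nu^k\otimes G^{\otimes\lfloor kb\rfloor}$ with vanishing error. Such conversions can be chained, and they can be applied to a fraction of the copies. A shortfall of $O(\delta k)$ copies of fixed states is harmless, because one party can prepare them and teleport the shares using $O(\delta k)$ GHZ states.

**Lemma 2:** If a measurement by $X$ takes $\psi$ to $\nu=\{p_i,\psi_i\}$, then

$$\text{(a)}\ \ \nu+\chi G\Rightarrow\psi,\qquad\text{(b)}\ \ \psi\Rightarrow\nu+\Big(\min_{Y\ne X}\chi_Y\Big)G .$$

Part (a) combines the covering idea of measurement compression [17] with permutations controlled by a GHZ state, as in [7]. Part (b) is the protocol of [18] with an incomplete measurement; see also [19].

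**Proof:** We use two coding theorems. Let $\{p_i,\sigma_i\}$ have average $\sigma$ and Holevo quantity $\chi_0$, let $\delta>0$, and put $\sigma_u=\sigma_{u_1}\otimes\cdots\otimes\sigma_{u_k}$ for a string $u$.

*Covering* [17]. There are $J=2^{\lceil k(\chi_0+\delta)\rceil}$ strings $u(j)$, with letter frequencies within $\delta$ of $p$, such that $\|J^{-1}\sum_j\sigma_{u(j)}-\sigma^{\otimes k}\|_1\to0$.

*Compression with quantum side information* [20]. Let $u$ be drawn from $p^{\otimes k}$, and let $f$ be a uniformly random function with at least $k(H(p)-\chi_0+\delta)$ output bits. Then a measurement on $\sigma_u$, chosen according to $f(u)$, finds $u$ with vanishing average error.

(a) Apply covering to the reduced states of the $\psi_i$ on the parties other than $X$, with $\delta<\min_ip_i$. Each $u(j)$ is a permutation $\pi_j$ of a string $(u_0,v(j))$. Here $u_0$ is fixed and contains each letter $i$ exactly $\lfloor k(p_i-\delta)\rfloor$ times, and $v(j)$ has length $O(\delta k)$.

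The parties hold $\psi_{u_0}$ and $J^{-1/2}\sum_j|j\cdots j\rangle$. Controlled on $j$, party $X$ prepares $\psi_{v(j)}$, and it then teleports the other parties' shares. Every party applies $\pi_j$ to its $k$ registers, controlled on its copy of $j$. The parties other than $X$ measure their copies of $j$ in the Fourier basis, and $X$ removes the resulting phases. The state is now $J^{-1/2}\sum_j|j\rangle_X|\psi_{u(j)}\rangle$. Its marginal on the other parties approaches that of $\psi^{\otimes k}$, so by Uhlmann's theorem $X$ can finish locally.

(b) Put $\chi_0=\min_{Y\neq X}\chi_Y$. Party $X$ applies the isometry $\sum_i|i\rangle\otimes M_i$ to each copy, which gives $\sum_u\sqrt{p(u)}|u\rangle_X|\psi_u\rangle$. Averaging the sum of the $n-1$ error probabilities shows that a single function $f$ with $\lceil k(H(p)-\chi_0+\delta)\rceil$ output bits serves every $Y\ne X$. Party $X$ measures and announces $f(u)$ and the letter frequencies of $u$. This leaves a uniform superposition over a set $\mathcal C$ of strings. With probability tending to one the frequencies are within $\delta$ of $p$, and counting the values of $f$ gives $\log|\mathcal C|\ge k(\chi_0-3\delta)$.

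Each $Y$ applies its decoding measurement $\{Q_u^Y\}$ coherently, as the isometry $\sum_u|u\rangle\otimes(Q^Y_u)^{1/2}$. Since $\bigotimes_Y(Q^Y_u)^{1/2}\ge1-\sum_Y(1-Q^Y_u)$, the mean overlap of the result with

$$|\mathcal C|^{-1/2}\sum_{u\in\mathcal C}|u\cdots u\rangle|\psi_u\rangle$$

tends to one. Every party now sorts its $k$ registers, controlled on $u$. All strings in $\mathcal C$ have the same sorted form, so the state factorizes into copies of the $\psi_i$ and a GHZ state with $|\mathcal C|$ levels. The latter yields $\lfloor\log|\mathcal C|\rfloor$ copies of $G$. ∎

We can now state the first main result.

**Theorem 1:** For any number of parties, $E$ is convex and subadditive, does not increase under LOCC channels, and vanishes exactly on the fully separable states. For two parties $E=E_F$. For every state,

$$E_C(\rho)=\lim_{k\to\infty}\frac1kE(\rho^{\otimes k})=\inf_k\frac1kE(\rho^{\otimes k}).\tag{5}$$

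**Proof:** Sequences of steps can be run on separate fractions of the weight, which gives convexity. Tensoring with a fixed pure state does not change $\chi$, which gives subadditivity. If all Kraus indices of an LOCC channel $\Lambda$ are recorded, and discarded systems are measured, then $\Lambda$ becomes a sequence of forward steps from any ensemble for $\rho$ to one for $\Lambda(\rho)$. This gives monotonicity.

Ensembles of product states are free. Conversely, by (3), $E$ is at least the convex roof of $\frac1n\sum_XS_X$. That roof is attained, so it is positive unless $\rho$ is fully separable. For two parties (3) gives $E\ge E_F$, and (4) in the Schmidt bases gives $E\le E_F$.

Consider a sequence of steps of cost $a$ that ends at an ensemble $\mu$ for $\rho$. A forward step is carried out on many copies by measuring each one, and a backward step by Lemma 2(a). Hence $aG\Rightarrow\mu$. To obtain $\rho^{\otimes k}$, the parties draw $k$ members from $\mu$, arrange their copies in that order and forget the draw. So $E_C(\rho)\le E(\rho)$, and applying this to blocks gives $kE_C(\rho)\le E(\rho^{\otimes k})$.

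Conversely, suppose LOCC turns $G^{\otimes\lceil kR\rceil}$ into $\rho_k$ with $\|\rho_k-\rho^{\otimes k}\|_1\to0$. Monotonicity and (4) give $E(\rho_k)\le\lceil kR\rceil$. Lemma 1(b) then gives $E(\rho^{\otimes k})\le kR+o(k)$. ∎

The terms of (1) now find their place. For a pure state of three parties, let $C$ measure so as to produce an optimal decomposition of $\rho_{AB}$. This step has $\chi=S_C$, so

$$\max_XS_X\le E_C(\psi)\le E(\psi)\le S_C+E_F(\rho_{AB}),\tag{6}$$

and likewise with the parties permuted. All four quantities agree when $\rho_{AB}$ is separable. In particular $E=h(|a|^2)$ for $a|000\rangle+b|111\rangle$, and $E=1$ for a Bell pair with a spectator.

We turn to a closed expression. Let $m$ qubits be distributed arbitrarily, with $m_X$ of them at party $X$. Hermitian Pauli operators $P_g$ are labelled by $g=(g_X)\in V=\bigoplus_XV_X$, where $V_X=\mathbb F_2^{2m_X}$ carries the symplectic form $\omega_X$. The symbol $\perp$ refers to $\sum_X\omega_X$. A stabilizer state is

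$$\rho=2^{l-m}\,\Pi,\qquad\Pi=2^{-l}\sum_{g\in L}\pm P_g ,$$

where $\Pi$ is a projector and $L\subseteq L^\perp$ is a subspace of dimension $l$. The state is pure when $l=m$. Call a subspace $U$ *local* if $U=\bigoplus_XU_X$ with $U_X\subseteq V_X$, and put

$$r=\min_{U\ \mathrm{local}}\left[\,2l-\dim(L\cap U)-\dim(L\cap U^\perp)\,\right].\tag{7}$$

Taking $U=0$ shows that $r\le l$.

The number $r$ is a known algebraic invariant. For a basis $g^1,\dots,g^l$ of $L$, the local commutation matrices [21] are $(\Omega_X)_{ab}=\omega_X(g^a_X,g^b_X)$. By [22], the rank of $\sum_Xz_X\Omega_X$ in non-commuting variables $z_X$ is the minimum of $2l-\dim L_1-\dim L_2$ over the subspaces $L_1,L_2\subseteq L$ that are orthogonal for every $\Omega_X$. These are exactly the pairs with $L_1\subseteq U$ and $L_2\subseteq U^\perp$ for some local $U$. So $r$ is this non-commutative rank. It is therefore additive under tensor products, and it is computable in deterministic polynomial time [23]. The proofs below use only (7).

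**Lemma 3:** Let $\phi=\bigotimes_X\phi_X$, where $\phi_X$ is any unit vector on the $k$ shares of party $X$. Then $\langle\phi|\Pi^{\otimes k}|\phi\rangle\le2^{-kr/2}$.

**Proof:** Since $L^\perp\cap U^\perp=(L+U)^\perp$,

$$\dim(L^\perp\cap U^\perp)=2m-l-\dim U+\dim(L\cap U).\tag{8}$$

First let $\rho$ be pure, so that $L=L^\perp$. Then (7) and (8) give

$$r=m-\kappa,\qquad\kappa=\max_{U\ \mathrm{local}}\kappa(U),\qquad\kappa(U)=2\dim(L\cap U)-\dim U.\tag{9}$$

For a random element $g$ of $L$ put $F(g)=2H(g)-\sum_XH(g_X)$. We claim that $F\le\kappa$. This is a Brascamp–Lieb inequality for finite groups [24], and we include a proof by the doubling method of [25]. Let $g$ maximize $F$, let $g'$ be an independent copy, and put $s=g+g'$. Then

$$H(s)+H(g|s)=2H(g),\qquad H(s_X)+H(g_X|s)\le2H(g_X).$$

Hence $F(s)+F(g|s)\ge2F(g)$, where $F(g|s)$ is the average of $F$ over the conditional laws. So $s$ is also a maximizer. Each doubling squares the Fourier coefficients of the law, which are real. The coefficients that tend to 1 belong to the characters constant on the support of $g$, and these form a group. All others tend to 0. The limit is thus uniform on a subspace $L_0\subseteq L$, and it is a maximizer by continuity. If $U_X$ is the projection of $L_0$ to $V_X$, its value is $2\dim L_0-\dim U\le\kappa$, as claimed.

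For a random $g=(g^{(1)},\dots,g^{(k)})\in L^k$, the chain rule and the fact that conditioning reduces entropy now give

$$F(g)\le\sum_{a=1}^kF\big(g^{(a)}\,\big|\,g^{(1)},\dots,g^{(a-1)}\big)\le k\kappa .$$

The numbers $q_X(g_X)=2^{-km_X}\langle\phi_X|P_{g_X}|\phi_X\rangle^2$ form a probability distribution on $V_X^k$, and

$$\langle\phi|\Pi^{\otimes k}|\phi\rangle\le2^{-km/2}Z,\qquad Z=\sum_{g\in L^k}\prod_X\sqrt{q_X(g_X)} .$$

Give $g$ the law $Z^{-1}\prod_X\sqrt{q_X(g_X)}$. By Gibbs' inequality,

$$2H(g)=2\log Z-\sum_X\mathbb E\log q_X(g_X)\ge2\log Z+\sum_XH(g_X).$$

So $2\log Z\le F(g)\le k\kappa$, which proves the pure case.

If $\rho$ is mixed, give an extra party $m-l$ qubits, maximally entangled with the logical qubits of the code $\Pi$. The purification $\Psi$ is a stabilizer state whose space $\tilde L$ has dimension $2m-l$. Deleting the extra coordinates maps $\tilde L$ bijectively onto $L^\perp$. For a local $\tilde U=U\oplus U_{n+1}$, equation (8) applied to $U$ and to $U^\perp$ gives

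$$\begin{aligned}\dim(\tilde L\cap\tilde U)+\dim(\tilde L\cap\tilde U^\perp)&\le\dim(L^\perp\cap U)+\dim(L^\perp\cap U^\perp)\\&=2(m-l)+\dim(L\cap U)+\dim(L\cap U^\perp)\le2m-r .\end{aligned}$$

The quantity (7) for $\Psi$ is therefore at least $r+2(m-l)$. By the pure case,

$$\langle\phi|\rho^{\otimes k}|\phi\rangle=\max_{\phi_{n+1}}|\langle\phi\otimes\phi_{n+1}|\Psi^{\otimes k}\rangle|^2\le2^{-k(m-l)-kr/2}.$$

Multiplying by $2^{k(m-l)}$ proves the lemma. ∎

**Theorem 2:** For every stabilizer state, pure or mixed, and every distribution of its qubits,

$$E_C(\rho)=\tfrac12E(\rho\otimes\rho)=\tfrac12\,r .\tag{10}$$

Moreover, any state $\tau$ made by LOCC from $N$ GHZ states has $\mathrm{Tr}(\Pi^{\otimes k}\tau)\le2^{N-kr/2}$. So the fidelity with $\rho^{\otimes k}$ decays exponentially at every rate below $r/2$.

**Proof:** We have $G^{\otimes N}\le2^N\tau_0$, where $\tau_0$ is $G^{\otimes N}$ dephased in the computational basis. The state $\tau_0$ is fully separable and stays so under LOCC. Lemma 3 therefore gives the last assertion, and with it $E_C\ge r/2$. By (5) it remains to prove $E(\rho\otimes\rho)\le r$.

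Let $U_0$ attain the minimum in (7), and put $U=U_0\cap U_0^\perp$. This subspace is local, and $U\subseteq U^\perp=U_0+U_0^\perp$. The spaces $L\cap U_0$ and $L\cap U_0^\perp$ have intersection $L\cap U$, and their sum lies in $L\cap U^\perp$. Hence $U$ also attains the minimum. On two copies define

$$K_X=\{(g,g+u):g\in U_X^\perp,\ u\in U_X\}\subseteq V_X\oplus V_X .$$

This space has dimension $2m_X$. Its Pauli operators commute, because

$$\omega_X(g,g')+\omega_X(g+u,g'+u')=2\omega_X(g,g')=0 .$$

Their joint eigenvectors thus form a basis for the $2m_X$ qubits of $X$. Let $\{|b\rangle\}$ be the product of these bases, and put $K=\bigoplus_XK_X$.

Up to phases, every Pauli operator permutes this basis, and those labelled by $K$ fix each vector. Also

$$\dim[(L\oplus L)\cap K]=\dim(L\cap U^\perp)+\dim(L\cap U)=2l-r .$$

So each vector $(\Pi\otimes\Pi)|b\rangle$ is supported on at most $2^r$ basis vectors. Since $\Pi\otimes\Pi=\sum_b(\Pi\otimes\Pi)|b\rangle\langle b|(\Pi\otimes\Pi)$, these vectors give an ensemble for $\rho\otimes\rho$. Convexity and (4) yield $E(\rho\otimes\rho)\le r$. ∎

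Some examples show what (10) contains. For two parties $\Omega_A=\Omega_B$, and we recover the known value $\frac12\operatorname{rank}\Omega_A$ [26]. For the four-qubit bound entangled state stabilized by $\sigma_x^{\otimes4}$ and $\sigma_z^{\otimes4}$, every $\Omega_X$ has rank $2=l$, so the cost is exactly one GHZ state.

Next take a graph state with one qubit per party and adjacency matrix $\Gamma$, so that $L=\{(x,\Gamma x):x\in\mathbb F_2^n\}$. In (9) we have $\kappa(U\cap U')+\kappa(U+U')\ge\kappa(U)+\kappa(U')$, and $\kappa(U^\perp)=\kappa(U)$ by (8). So there is a smallest maximizer $U$. It satisfies $U\subseteq U^\perp$ and is invariant under the automorphisms of the graph. If the graph is vertex-transitive, then either all $U_X$ are zero or all are spanned by the same one of $\sigma_x,\sigma_y,\sigma_z$. In the latter three cases $L\cap U$ is $\ker\Gamma$, $\ker(\Gamma+I)$ and $0$. With ranks over $\mathbb F_2$, every vertex-transitive graph state therefore has

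$$E_C=\min\{\,n/2,\ \operatorname{rank}\Gamma,\ \operatorname{rank}(\Gamma+I)\,\}.\tag{11}$$

For a ring both kernels have dimension at most 2, so $E_C=n/2$ for $n\ge4$. The five-qubit ring costs $5/2$, strictly between its cut bound 2 and its single-copy measurement bound 3 [9].

Definition 1 also limits distillation, because a distillation protocol can be read backwards.

**Theorem 3:** Every pure state of $n$ parties satisfies

$$(n-1)E_D(\psi)+E_C(\psi)\le\sum_XS_X(\psi).\tag{12}$$

Equality holds for every connected graph state with one qubit per party and $r=n$. For these states

$$E_D=\frac{n}{2(n-1)} .\tag{13}$$

**Proof:** Let $\Sigma(\mu)$ be the mean of $\sum_XS_X$ over $\mu$. By (2), a forward step lowers $\Sigma$ by at least the cost of reversing that step. Refine a distillation protocol of rate $R$ into forward steps from $\psi^{\otimes k}$ to an ensemble $\nu$ on $N=\lceil kR\rceil$ qubits per party. Then

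$$kE_C(\psi)\le E(\psi^{\otimes k})\le E(\nu)+k\Sigma(\psi)-\Sigma(\nu).$$

The target $G^{\otimes N}$ is pure, so the mean trace distance of the members of $\nu$ from it tends to zero. Lemma 1(a) gives $E(\nu)\le N+o(k)$, and Fannes' inequality gives $\Sigma(\nu)\ge nN-o(k)$. This proves (12).

For the graph states in question $S_X=1$ and $E_C=n/2$, so (12) gives the upper bound in (13). For the lower bound we use a theorem of Vrana and Christandl [27]. Suppose that measuring a pure state in a product basis gives outcomes $g=(g_X)$, and that numbers $x_X\ge0$ satisfy $\sum_{X\in T}x_X\ge H(g_T|g_{T^c})$ for all nonempty proper sets $T$. Then $E_D\ge H(g)-\sum_Xx_X$.

Measure $\psi\otimes\psi$ in the local Bell bases, as in Bell sampling [28]. Since $\psi$ is real, $g$ has probability $2^{-n}\langle\psi|P_g|\psi\rangle^2$, so it is uniform on $L$ and $H(g)=n$. The conditional entropy $H(g_T|g_{T^c})$ is the dimension of the part of $L$ supported in $T$. This equals $|T|-S_T$, which is at most $|T|-1$ for a connected graph. So $x_X=(n-2)/(n-1)$ is admissible, and it gives $n/(n-1)$ GHZ states per two copies. ∎

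Formula (13) holds for all rings with $n\ge4$. It also holds for all rectangular cluster states with an even number of sites, because alternate layers along an even side form a cut of entropy $n/2$, which forces $r=n$. For these states the minimum cut gives only $E_D\le1$. Applied to groups of parties, (10) and (12) also recover the distillation converse of [11–13] for networks of Bell and GHZ states. The converses in [11,12] proceed through overlaps with product vectors, and Lemma 3 supplies that estimate for every stabilizer state.

Finally we return to three qubits. For $|W\rangle=(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$, the method of [7] in the computational basis gives $E_C\le\log3\approx1.585$, and (6) gives about $1.468$. The best distillation rate known to us is $h(\frac13)-\frac12E_F(\rho_{AB})\approx0.643$ [18]. All three numbers improve when the parties take turns with weak measurements, a device used in [29] to extract Bell pairs between unspecified parties.

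**Theorem 4:** The W state satisfies

$$E_C(W)\le E(W)\le\tfrac32h(\tfrac13)=1.377\ldots,\qquad E_D(W)\ge\tfrac34h(\tfrac13)=0.688\ldots$$

**Proof:** Put

$$w(a,b,c)=\sqrt{1-a-b-c}\,|000\rangle+\sqrt a\,|100\rangle+\sqrt b\,|010\rangle+\sqrt c\,|001\rangle .$$

Here $\det\rho_A=a(b+c)$. So $S_A=s(a(b+c))$ with $s(x)=h\big(\frac{1-\sqrt{1-4x}}2\big)$, and similarly for $B$ and $C$. Let $A$ measure with

$$M_\pm=\tfrac1{\sqrt2}\left(|0\rangle\langle0|\pm i\sqrt{1-\gamma}\,|0\rangle\langle1|+\sqrt\gamma\,|1\rangle\langle1|\right),\qquad0\le\gamma\le1 .$$

Both outcomes equal $w(\gamma a,b,c)$ up to local phases. Thus each party can lower its own parameter deterministically, as is known from [30].

Fix $t_0\in(0,\frac13)$ and divide $[t_0,\frac13]$ into intervals of length $\eta$. In one round $A$, $B$ and $C$ in turn lower their parameters from $t$ to $t-\eta$. The function $s$ is smooth on $[2t_0^2,\frac29]$, so uniformly in $t$,

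$$\Delta:=s(2t^2)-s(2(t-\eta)^2)=4t\eta\,s'(2t^2)+O(\eta^2).$$

Each of the three measurements lowers the determinant of the measuring party by $2t\eta+O(\eta^2)$, and that of each other party by $t\eta+O(\eta^2)$. Each therefore has

$$\chi=\tfrac12\Delta+O(\eta^2),\qquad\min_{Y\neq X}\chi_Y=\tfrac14\Delta+O(\eta^2).$$

Summed over the rounds, $\Delta$ telescopes to $\Delta_0=h(\frac13)-s(2t_0^2)$.

Reversing all the steps gives $E(W)\le E(w(t_0,t_0,t_0))+\frac32\Delta_0+O(\eta)$. Performing them by Lemma 2(b) gives $E_D(W)\ge\frac34\Delta_0-O(\eta)$. The arbitrarily small initial supply of GHZ states allowed in that lemma can be distilled from further copies of $W$, since $E_D(W)>0$ [18]. Now let $\eta\to0$ and then $t_0\to0$. By (4), $E(w(t_0,t_0,t_0))\to0$, and both bounds follow. ∎

Several difficulties remain. We have no bound on the number of steps needed in Definition 1, and no closed expression for a general three-qubit state. Monotonicity of $E(\rho)$ is proved for LOCC channels, and we do not claim it for the average over the outcomes of a measurement. The rates of $W$ are also not yet determined. The largest squared overlap of $W^{\otimes k}$ with a product vector is $(4/9)^k$ [31], so the argument of Theorem 2 gives $E_C(W)\ge\log\frac94\approx1.170$. Then (12) gives $E_D(W)\le\frac12\log3\approx0.792$. The two rates of Theorem 4 meet (12) with equality, so a proof that the formation protocol is optimal would show that the distillation protocol is optimal too.

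---

[1] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[2] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).

[3] P. M. Hayden, M. Horodecki and B. M. Terhal, J. Phys. A **34**, 6891 (2001).

[4] A. M. Wang, arXiv:quant-ph/0011040.

[5] S. Szalay, Phys. Rev. A **92**, 042329 (2015); Y. Guo and L. Zhang, Phys. Rev. A **101**, 032301 (2020).

[6] N. Linden, S. Popescu, B. Schumacher and M. Westmoreland, Quantum Inf. Process. **4**, 241 (2005).

[7] S. Yang and H. Jeong, arXiv:1504.03604.

[8] P. Vrana, "Asymptotic continuity of additive entanglement measures", arXiv:2107.08537.

[9] M. Hein, J. Eisert and H. J. Briegel, Phys. Rev. A **69**, 062311 (2004); D. Markham, A. Miyake and S. Virmani, New J. Phys. **9**, 194 (2007).

[10] S. Dartois and G. Zémor, arXiv:2510.23736.

[11] H. Sun, arXiv:2611.32886.

[12] S. Shekhar and D. Elkouss, arXiv:2611.37558.

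[13] M. Ishihara, W. Roga and M. Takeoka, arXiv:2611.38674.

[14] "Relative entropy of entanglement as a broadcast cost", arXiv:2612.46843.

[15] L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A **183**, 14 (1993).

[16] M. A. Nielsen, Phys. Rev. A **61**, 064301 (2000); R. Alicki and M. Fannes, J. Phys. A **37**, L55 (2004); A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[17] R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory **48**, 569 (2002); A. Winter, Commun. Math. Phys. **244**, 157 (2004).

[18] J. A. Smolin, F. Verstraete and A. Winter, Phys. Rev. A **72**, 052317 (2005).

[19] F. Salek and A. Winter, IEEE Trans. Inf. Theory **68**, 976 (2022); arXiv:2308.01134.

[20] I. Devetak and A. Winter, Phys. Rev. A **68**, 042301 (2003); J. M. Renes and R. Renner, IEEE Trans. Inf. Theory **58**, 1985 (2012).

[21] M. Englbrecht, T. Kraft and B. Kraus, Quantum **6**, 846 (2022).

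[22] M. Fortin and C. Reutenauer, Sém. Lothar. Combin. **52**, B52f (2004).

[23] G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, Comput. Complexity **27**, 561 (2018).

[24] M. Christ, "The optimal constants in Hölder–Brascamp–Lieb inequalities for discrete commutative groups", arXiv:1307.8442.

[25] Y. Geng and C. Nair, IEEE Trans. Inf. Theory **60**, 2087 (2014); for finite groups, C. W. Lau and C. Nair, Proc. IEEE ISIT (2024).

[26] D. Fattal, T. S. Cubitt, Y. Yamamoto, S. Bravyi and I. L. Chuang, arXiv:quant-ph/0406168.

[27] P. Vrana and M. Christandl, arXiv:1805.09096, Theorem 1.1.

[28] A. Montanaro, arXiv:1707.04012.

[29] B. Fortescue and H.-K. Lo, Phys. Rev. Lett. **98**, 260501 (2007).

[30] S. Kıntaş and S. Turgut, J. Math. Phys. **51**, 092202 (2010).

[31] H. Zhu, L. Chen and M. Hayashi, New J. Phys. **12**, 083002 (2010).
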